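\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
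\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Pencils and nef cones of Hilbert schemes]{Pencils on curves and nef cones of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective surface with an ample, globally generated divisor $H$. For every $n\geq 2$ we compute the part of the nef cone of the Hilbert scheme $X^{[n]}$ that lies over $\frac12(K_X+3H)+\Nef(X)$. It is cut out by finitely many inequalities, which come from pencils on curves. If $X$ is regular and its cone of curves is spanned by curves of bounded genus, we obtain the entire nef cone for all large $n$. An example shows that pencils do not suffice on every regular surface. We also compute the nef cone of $X^{[d-2]}$ for a very general surface of degree $d$ in $\PP^3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
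\tableofcontents

\section{Introduction}

The nef cone of a projective variety and its dual, the Mori cone, govern the morphisms from the variety to projective spaces. This paper is about these cones for the Hilbert scheme $X^{[n]}$ of $n\geq2$ points on a smooth complex projective surface $X$. A class $L\in N^1(X)$ induces a class $L^{[n]}$ on $X^{[n]}$, and we write $B$ for the divisor of nonreduced schemes. When $X$ is \emph{regular}, that is, $H^1(\OO_X)=0$, computing $\Nef(X^{[n]})$ amounts to deciding which classes $L^{[n]}-\frac12B$ are nef.

Pencils give necessary conditions. By a \emph{curve} on $X$ we mean a nonzero effective divisor. If a curve $C$ has a finite morphism to $\PP^1$ of degree at most $n$, then the fibers, completed by fixed points of $C$, form a rational curve $C_{[n]}$ in $X^{[n]}$. The class $L^{[n]}-\frac12B$ is nonnegative on $C_{[n]}$ exactly when
\begin{equation}\label{pencil}\tag{$\ast$}
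L\cdot C\geq n+p_a(C)-1.
\end{equation}

Sufficient conditions come from Bridgeland stability and the Positivity Lemma of Bayer and Macr\`i \cite{BM}. By this method, Bolognese, Huizenga, Lin, Riedl, Schmidt, Woolf and Zhao \cite[Theorem 1.1]{BHL} showed that a fixed slice of the stability manifold yields a nef divisor orthogonal to some $C_{[n]}$, once $n$ is large in terms of the slice. Each slice gives one ray in the boundary of the nef cone, and in Picard rank one this determines the cone. Our first theorem treats all slices and all $n$ at once.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective surface, let $H$ be an ample and globally generated divisor, and let $n\geq 2$. Suppose $L\in N^1(X)$ is a real class such that $L-\frac12(K_X+3H)$ is nef. Then $L^{[n]}-\frac12B$ is nef if and only if \eqref{pencil} holds for every curve $C$ with $H\cdot C\leq n$.
\end{theorem}

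These curves have only finitely many numerical classes. The coefficient $3$ is optimal (Remark \ref{rem:sharp}), and the extremal divisors of \cite[Theorem 1.1]{BHL} are recovered in Remark \ref{rem:slice}.

The theorem leaves out only a collar along the boundary of $\Nef(X)$, and this collar does not depend on $n$. For many surfaces we can remove it when $n$ is large. Let $\gamma$ be the class of a curve contracted by the Hilbert--Chow morphism. We say that a closed cone is \emph{spanned} by a set of classes if it is the smallest closed convex cone containing them.

\begin{theorem}\label{thm:finite}
Let $X$ be a regular surface such that $\NE(X)$ is spanned by finitely many integral curves $C_i$. Let $H$ be ample and globally generated, and choose $h$ and $b\geq0$ with $H\cdot C_i\leq h$ and $C_i^2\geq -b$ for all $i$. If $n\geq 2\max\{h,b\}$, then $\NE(X^{[n]})$ is spanned by $\gamma$ and the classes $C_{[n]}$, where $C$ is an integral curve with $H\cdot C<2h$. In particular, $\Nef(X^{[n]})$ is rational polyhedral.
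\end{theorem}

For cones with infinitely many extremal rays there is the following criterion.

\begin{theorem}\label{thm:genus}
For a regular surface $X$, the following are equivalent.
\begin{enumerate}
\item $\NE(X)$ is spanned by integral curves of bounded arithmetic genus.
\item There is a $g$ such that for all $n\gg0$ the cone $\NE(X^{[n]})$ is spanned by $\gamma$ and the classes $C_{[n]}$, where $C$ is integral and $p_a(C)\leq g$.
\item For some $n\geq2$, the cone $\NE(X^{[n]})$ is spanned by $\gamma$ and classes $C_{[n]}$ of integral curves of bounded arithmetic genus.
\end{enumerate}
These conditions hold whenever $-K_X$ is pseudoeffective.
\end{theorem}

The last case includes the blowup of $\PP^2$ at any number of points of a cubic. One might expect pencils to describe the Mori cone on every regular surface once $n$ is large. This is false, even when curves of arbitrary genus are allowed.

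\begin{theorem}\label{thm:counter}
There is a regular surface $X$ of Picard rank two, with rational polyhedral nef cone, such that for no $n\geq2$ is $\NE(X^{[n]})$ spanned by $\gamma$ and the classes $C_{[n]}$.
\end{theorem}

Finally, we look inside the collar for surfaces in $\PP^3$. For a very general surface of degree $d\geq4$, the nef cone of $X^{[n]}$ is computed in \cite[Proposition 4.5]{BHL} when $n\geq d-1$.

\begin{theorem}\label{thm:P3}
Let $X\subset\PP^3$ be a smooth surface of degree $d$ containing no line, let $H$ be the hyperplane class, and let $2\leq n\leq d-2$. Then
$$\frac{(n-1)(2d-n)}{2d}H^{[n]}-\frac12B$$
is nef. It is not ample if some plane section of $X$ has a point of multiplicity at least $d-n$. In particular, if $d\geq 4$ and $\Pic X=\Z H$, then $\Nef(X^{[d-2]})$ is spanned by $H^{[d-2]}$ and $\frac{d^2-d-6}{2d}H^{[d-2]}-\frac12B$.
\end{theorem}

Two questions are not settled here. We do not know whether pencils describe $\NE(X^{[n]})$ for $n\gg 0$ as soon as $\NE(X)$ is spanned by curves of bounded \emph{gonality}; see Remark \ref{rem:gonality}. Nor do we determine the cone for a very general surface in $\PP^3$ when $n\leq d-3$.

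The closest earlier result after \cite{BHL} is due to Bertram, Fleck, Pan and Sullivan \cite[Theorem 7.2]{BFPS}. They prove that $(K_X+D)^{[n]}-B$ is ample if $D$ is ample, $D^2>9n$, and $D\cdot C>C^2+2n$ for all curves with $C^2<n$. They also note that finite maps to $\PP^2$ make the bound $9n$ sharp. Proposition \ref{prop:sufficient} below is a variant of their theorem and of the wall estimates in \cite[\S3]{BHL}, and we claim no novelty for it. What is new in Theorems \ref{thm:main}--\ref{thm:genus} is that the hypotheses of that proposition are forced by actual curves in $X^{[n]}$, so that the resulting conditions are necessary as well as sufficient. The dual curves in Theorem \ref{thm:P3} were found by Raha \cite{Raha}. He proved nefness for $n=d-2$ with $d=5,6$, and for $(d,n)=(5,2)$, and he suggested stratifying by collinear subschemes for larger $d$. Entire nef cones have also been computed for $\PP^2$, Hirzebruch and del Pezzo surfaces \cite{ABCH,BC,BHL}, general rational elliptic surfaces \cite{Kopper}, K3 surfaces \cite{BM,BM2,DER}, and Enriques surfaces \cite{Nuer}.

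\section{Preliminaries}

All surfaces are smooth and projective over $\C$, and $n\geq2$. The space $N^1(X)$ has real coefficients. For a curve $C$ we have $p_a(C)=1-\chi(\OO_C)=1+\frac12(C^2+K_X\cdot C)$.

\subsection{Divisors and curves on $X^{[n]}$}
Put $\delta=\frac12B$. If $X$ is regular, then $N^1(X^{[n]})=N^1(X)\oplus\R\delta$ by Fogarty \cite{Fogarty}. Let $T$ be a smooth projective curve mapping to $X^{[n]}$, let $\cZ\subset X\times T$ be the corresponding family, and let $p_X,p_T$ be the projections. The determinant of the tautological bundle of $\OO_X$ has class $-\delta$, so
\begin{equation}\label{degrees}
L^{[n]}\cdot T=L\cdot p_{X*}[\cZ],\qquad
\delta\cdot T=-\deg p_{T*}\OO_\cZ=n\chi(\OO_T)-\chi(\OO_\cZ).
\end{equation}
We normalize $\gamma$ by $\delta\cdot\gamma=-1$; it is orthogonal to every $L^{[n]}$. If $L$ is nef, then so is $L^{[n]}$. Conversely, if $L^{[n]}-\lambda\delta$ is nef for some $\lambda$, then $L$ is nef. To see this, move one point along an integral curve and fix the others away from it.

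It is convenient to shift by half the canonical class. For $\omega\in N^1(X)$ we set
$$D_\omega=\left(\omega+\tfrac12K_X\right)^{[n]}-\delta.$$
For $L=\omega+\frac12K_X$, inequality \eqref{pencil} becomes
\begin{equation}\label{pencil2}
\omega\cdot C\geq n+\tfrac12C^2.
\end{equation}

\subsection{Bridgeland stability conditions}\label{ssec:bridgeland}
Let $\omega$ be an ample rational class. Define $\mu(E)=\omega\cdot c_1(E)/(\omega^2\rk E)$, with $\mu=+\infty$ on torsion sheaves. For $\beta\in\R$, let $\cT_\beta$ consist of the sheaves whose nonzero quotients have $\mu>\beta$, and let $\cF_\beta$ consist of the sheaves whose nonzero subsheaves have $\mu\leq\beta$. Write $\ch^{\beta}=e^{-\beta\omega}\ch$. For $\alpha>0$, the heart $\cA_\beta=\langle\cF_\beta[1],\cT_\beta\rangle$ and the central charge
$$Z_{\beta,\alpha}=-\ch_2^{\beta}+\frac{\alpha^2\omega^2}{2}\ch_0+i\,\omega\cdot\ch_1^{\beta}$$
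form a stability condition \cite{Bridgeland,AB}.

We use the standard description of walls for ideal sheaves $I_Z$ of $n$ points; see \cite{Maciocia} or \cite[\S2]{BHL}. In the quadrant $\beta<0$, the numerical walls are nested semicircles $W_s$ with center $(s,0)$ and radius $\rho$, where
$$\rho^2=s^2-\frac{2n}{\omega^2}.$$
They grow as $s$ decreases, and $Z_{s,\rho}(I_Z)$ is purely imaginary. Each $I_Z$ is stable for $\alpha\gg0$. If $I_Z$ is not semistable at a point of $W_{s_0}$, then there are $s<s_0$ and a sequence of nonzero objects
\begin{equation}\label{destab}
0\to F\to I_Z\to G\to0
\end{equation}
such that, at every point $(\beta,\alpha)$ of $W_s$, the sequence is exact in $\cA_\beta$ and its terms are semistable of the same phase.

\subsection{Nef divisors and the Positivity Lemma}
The Positivity Lemma \cite[Lemma 3.3]{BM} says the following. If $\cE$ is a family of semistable objects of class $\mathbf v$ over a smooth projective curve $T$, and $Z$ is the central charge, then
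$$\Im\left(-\frac{Z(Rp_{X*}\cE)}{Z(\mathbf v)}\right)\geq0.$$
The next lemma is a case of \cite[Proposition 3.8]{BHL}.

\begin{lemma}\label{lem:positivity}
Suppose $\omega^2>2n$ and every $I_Z\in X^{[n]}$ is semistable at the top point of $W_{-1}$. Then $D_\omega$ is nef.
\end{lemma}

\begin{proof}
At this point $Z(I_Z)=i\omega^2$ and $\Re Z=-(\ch_2+\omega\cdot\ch_1+n\ch_0)$. Let $\cZ$ be a family over $T$ and put $\Gamma=p_{X*}[\cZ]$. By Riemann--Roch,
$$\ch(Rp_{X*}I_\cZ)=\left(\chi(\OO_T),\,-\Gamma,\,-\chi(\OO_\cZ)-\tfrac12K_X\cdot\Gamma\right).$$
By \eqref{degrees}, the real part of the central charge of this class is $D_\omega\cdot T$. The Positivity Lemma therefore gives $D_\omega\cdot T/\omega^2\geq0$.
\end{proof}

\section{Walls, pencils and the nef cone}

We first give a sufficient condition for nefness, then construct the dual curves, and finally combine the two to prove Theorem \ref{thm:main}.

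\subsection{Bounding the walls}
The higher rank estimate in the following proof is that of \cite[Lemma 3.1]{BHL}.

\begin{proposition}[{compare \cite[Theorem 7.2]{BFPS}}]\label{prop:sufficient}
Let $\omega\in N^1(X)$ be nef with $\omega^2\geq\frac94n$. If \eqref{pencil2} holds for every curve $C$ with $\omega\cdot C<\frac32n$, then $D_\omega$ is nef.
\end{proposition}

\begin{proof}
The hypotheses persist when an ample class is added to $\omega$, and nefness is a closed condition. So we may assume that $\omega$ is ample and rational. By Lemma \ref{lem:positivity}, it is enough to rule out a sequence \eqref{destab} along a wall $W_s$ with $s<-1$. The radius of such a wall satisfies $\rho^2\geq s^2-\frac89>\frac19s^2$, so
\begin{equation}\label{radius}
3\rho>|s|>1.
\end{equation}

The long exact cohomology sequence shows that $F$ is a sheaf and that $K=\mathcal H^{-1}(G)$ is the kernel of the nonzero map $F\to I_Z$. The image of this map is $I_{Z'}(-C)$, where $C$ is effective or zero and $Z'$ has finite length $w$. For all $\beta\in(s-\rho,s+\rho)$ we have $F\in\cT_\beta$ and $K\in\cF_\beta$. Thus $K$ and $F$ are torsion-free, $\mu(F)\geq s+\rho$, and $\mu(K)\leq s-\rho$ if $K\neq0$.

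Suppose $f=\rk F\geq2$. Since $c_1(F)=c_1(K)-C$, we get
$$f(s+\rho)\leq f\mu(F)\leq(f-1)\mu(K)\leq(f-1)(s-\rho).$$
Hence $(2f-1)\rho\leq|s|$, contrary to \eqref{radius}.

So $f=1$ and $F=I_{Z'}(-C)$. The equation $\Re Z_{s,\rho}(F)=0$ reads
$$|s|\,\omega\cdot C=n-w+\tfrac12C^2.$$
If $C=0$, then $w=n$ and $G=0$, which is excluded. So $C$ is a curve, and it violates \eqref{pencil2} because $|s|>1$. On the other hand, $\mu(F)\geq s+\rho$ and \eqref{radius} give
$$\omega\cdot C\leq\omega^2(|s|-\rho)=\frac{2n}{|s|+\rho}<\frac32n.$$
This contradicts the hypothesis.
\end{proof}

\subsection{Dual curves}
The \emph{gonality} of a curve $C$ is the least degree of a finite morphism $C\to\PP^1$. The morphism is required to be defined on the scheme $C$ itself, which may be singular, reducible or nonreduced. If $H$ is ample and globally generated, then a general pencil in $|H|$ has no base point on $C$. So $C$ has gonality at most $H\cdot C$.

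\begin{lemma}\label{lem:pencil}
If $C$ has gonality at most $n$, there is a morphism $\PP^1\to X^{[n]}$ whose class $C_{[n]}$ satisfies
$$L^{[n]}\cdot C_{[n]}=L\cdot C,\qquad\delta\cdot C_{[n]}=n+p_a(C)-1.$$
In particular, if $D_\omega$ is nef, then $C$ satisfies \eqref{pencil2}.
\end{lemma}

\begin{proof}
Let $\Gamma\subset X\times\PP^1$ be the graph of a finite morphism $C\to\PP^1$ of degree $m\leq n$. Choose distinct points $x_1,\dots,x_{n-m}$ of $C$, and let $\cZ$ be the scheme-theoretic union of $\Gamma$ and the lines $\{x_j\}\times\PP^1$. It has no embedded points and all its components dominate $\PP^1$, so it is flat of degree $n$ over $\PP^1$. Each line meets $\Gamma\cong C$ in one reduced point. Hence $\chi(\OO_\cZ)=\chi(\OO_C)$, and \eqref{degrees} gives the formulas.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $X$ be regular, and let $\cC$ be a set of curves of gonality at most $n$ which spans $\NE(X)$. Suppose $D_\omega$ is nef whenever \eqref{pencil2} holds for all $C\in\cC$. Then $\NE(X^{[n]})$ is spanned by $\gamma$ and the classes $C_{[n]}$ with $C\in\cC$.
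\end{lemma}

\begin{proof}
Let $L^{[n]}-\lambda\delta$ be nonnegative on these classes. Pairing with $\gamma$ gives $\lambda\geq0$. If $\lambda=0$, then $L$ is nef, and so is $L^{[n]}$. If $\lambda>0$, the class is a positive multiple of some $D_\omega$, which is nef by assumption. The lemma follows by duality.
\end{proof}

\subsection{The main criterion}
The key point is that the pencil inequality for the single curve $H$ forces the bound on $\omega^2$ needed in Proposition \ref{prop:sufficient}.

\begin{lemma}\label{lem:volume}
Let $H$ be ample and let $\omega-\frac32H$ be nef. If $H^2\geq n$, or if $\omega\cdot H\geq n+\frac12H^2$, then $\omega^2\geq\frac94n$.
\end{lemma}

\begin{proof}
If $H^2\geq n$, then $\omega^2\geq\frac94H^2\geq\frac94n$. If $H^2<n$, then $(\omega-\frac32H)^2\geq0$ gives
\[\omega^2\geq3\,\omega\cdot H-\tfrac94H^2\geq3n-\tfrac34H^2\geq\tfrac94n.\qedhere\]
\end{proof}

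\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\omega=L-\frac12K_X$, so that $\omega-\frac32H$ is nef. A curve with $H\cdot C\leq n$ has gonality at most $n$, so the inequalities are necessary by Lemma \ref{lem:pencil}.

Conversely, assume they hold. Either $H^2\geq n$, or the members of $|H|$ are among the curves being tested. In both cases $\omega^2\geq\frac94n$ by Lemma \ref{lem:volume}. A curve with $\omega\cdot C<\frac32n$ has $H\cdot C<n$, so it satisfies \eqref{pencil2}. Now apply Proposition \ref{prop:sufficient}.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:main} fails if $3H$ is replaced by $cH$ for any $c<3$. Let $X\subset\PP^3$ have degree $d\geq4$ and $\Pic X=\Z H$, and take $n=d-1$ and $\omega=\frac c2H$. No curve has $H\cdot C\leq n$. But a smooth plane section $C$ has gonality $d-1$, and $D_\omega\cdot C_{[n]}=1-\frac12(3-c)d$ is negative for large $d$.
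\end{remark}

\begin{remark}\label{rem:slice}
The slice of \cite{BHL} attached to an ample divisor $H'$ and a divisor $D$ produces the classes $D_\omega$ with $\omega=sH'-D$. Choose $s_0$ such that $s_0H'-D-\frac32H$ is nef. Suppose $n\geq H^2$ and $n>(s_0H'-D)\cdot H-\frac12H^2$. Then the curve $H$ violates \eqref{pencil2} for $s\leq s_0$. By Theorem \ref{thm:main}, the class $D_\omega$ is nef exactly when
$$s\geq\max_{H\cdot C\leq n}\frac{n+\frac12C^2+D\cdot C}{H'\cdot C},$$
and at the threshold it is orthogonal to some $C_{[n]}$. Here $-D$ need not be effective.
\end{remark}

\section{Finitely generated cones of curves}

\subsection{The general case}
We will use the following observation twice. If a set of integral curves spans $\NE(X)$, then it contains every integral curve $C$ with $C^2<0$. Otherwise $C$ would be nonnegative on all members of the set, and hence on itself.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
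Let $\cC$ be the set of integral curves with $H\cdot C<2h$. They have gonality at most $n$, and they include the $C_i$. By Lemma \ref{lem:duality}, it suffices to show that $D_\omega$ is nef if \eqref{pencil2} holds on $\cC$.

Every integral curve has $C^2\geq-b$, so
\begin{equation}\label{threequarters}
\omega\cdot C\geq n-\tfrac12b\geq\tfrac34n\qquad\text{for }C\in\cC.
\end{equation}
Applying this to the $C_i$ shows that $\omega-\frac{3n}{4h}H$ is nef. Note that $\frac{3n}{4h}\geq\frac32$. If $H^2\geq2h$, then $\omega^2\geq(\frac{3n}{4h})^2\cdot 2h\geq\frac94n$. If $H^2<2h$, then a smooth member of $|H|$ lies in $\cC$, and $\omega^2\geq\frac94n$ by Lemma \ref{lem:volume}.

Let $C$ be a curve with $\omega\cdot C<\frac32n$. Then $H\cdot C<2h$, so all components of $C$ lie in $\cC$. By \eqref{threequarters}, $C$ must be integral. Thus $C$ satisfies \eqref{pencil2}, and Proposition \ref{prop:sufficient} applies.
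\end{proof}

\begin{corollary}
Let $X$ be a regular surface of Picard rank at least three. Then $\Nef(X^{[n]})$ is polyhedral for all $n\gg0$ if and only if $\Nef(X)$ is polyhedral.
\end{corollary}

\begin{proof}
The cone $\Nef(X)$ is the face of $\Nef(X^{[n]})$ orthogonal to $\gamma$, which gives one direction. Conversely, suppose $\NE(X)$ is polyhedral. Each of its extremal rays lies on at least two facets. The closed positive cone is contained in $\NE(X)$, and it has at most one supporting hyperplane at each nonzero point. So every extremal ray has negative square, and is therefore spanned by an integral curve \cite[Lemma II.4.12]{Kollar}. Now Theorem \ref{thm:finite} applies.
\end{proof}

\subsection{Surfaces containing a line}
In examples, Theorem \ref{thm:main} can give a better range than Theorem \ref{thm:finite}. Let $X\subset\PP^3$ be a smooth surface of degree $d\geq4$ containing a line $\ell$, and assume $\Pic X=\Z H\oplus\Z\ell$. This holds for a very general such surface \cite{Lopez}. Let $F\in|H-\ell|$ be a residual plane curve. Raha \cite{Raha} computed the section of $\Nef(X^{[n]})$ by the plane spanned by $H^{[n]}$ and $B$.

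\begin{proposition}
If $n\geq\frac32(d-1)$, then $\NE(X^{[n]})$ is spanned by $\gamma$, $\ell_{[n]}$ and $F_{[n]}$.
\end{proposition}

\begin{proof}
We have $\ell^2=2-d$, $F^2=0$ and $\ell\cdot F=H\cdot F=d-1$, and $\ell,F$ span $\NE(X)$. Suppose \eqref{pencil2} holds for $\ell$ and $F$. Then $\omega\cdot\ell\geq\frac32$ and $\omega\cdot F\geq\frac32(d-1)$, so $\omega-\frac32H$ is nef.

Let $C$ be a curve with $H\cdot C\leq n$. Its class is $a\ell+bF$ with integers $a,b\geq0$, and $b(d-1)\leq n$. Thus $ab(d-1)\leq(a+b-1)n$; for $b=0$ this holds because $a\geq1$. Since $\ell^2<0$,
$$\omega\cdot C\geq(a+b)n+\tfrac12a\ell^2\geq n+ab(d-1)+\tfrac12a^2\ell^2=n+\tfrac12C^2.$$
We conclude by Theorem \ref{thm:main} and Lemma \ref{lem:duality}.
\end{proof}

\section{Curves of bounded genus}

When $\NE(X)$ has infinitely many extremal rays, the pencil inequalities need not force $\omega-\frac32H$ to be nef for any fixed $H$. We bound $\omega^2$ instead by the geometry of numbers. In the next two lemmas and in Proposition \ref{prop:anticanonical}, $Y$ is a regular surface and $A$ is a fixed ample divisor on $Y$.

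\subsection{Curves of small degree}

\begin{lemma}\label{lem:minkowski}
There is a constant $R>0$ with the following property. For every ample class $\xi\in N^1(Y)$ there is a nonzero pseudoeffective integral class $y$ with $\xi\cdot y\leq R\sqrt{\xi^2}$. If $K_Y\cdot y\leq0$, there is also an integral curve $C$ with $\xi\cdot C\leq R\sqrt{\xi^2}$ and $C^2\leq R^2$.
\end{lemma}

\begin{proof}
Put $u=\xi/\sqrt{\xi^2}$, and write $y^\perp=y-(u\cdot y)u$. The intersection form is negative definite on $u^\perp$, so
$$\left\{y\in N^1(Y):|u\cdot y|\leq R_0,\ -(y^\perp)^2\leq\tfrac12\right\}$$
is a symmetric convex body. Its volume, for the measure defined by the intersection form, is proportional to $R_0$ and independent of $u$. By Minkowski's theorem we can fix $R_0$, independently of $\xi$, so that the body contains a nonzero integral class $y$. The integer $y^2$ is at least $-\frac12$, so $y^2\geq0$. After a change of sign, $y$ lies in the closed positive cone. Hence $y$ is pseudoeffective and $A\cdot y\geq1$.

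Fix an integer $m\geq1$ with $m>A\cdot K_Y$, and put $R=mR_0$. Represent $y$ by a divisor. Then $A\cdot(K_Y-my)<0$, so $h^2(my)=0$. If $K_Y\cdot y\leq0$, Riemann--Roch gives $h^0(my)\geq\chi(\OO_Y)\geq1$. A component $C$ of a member of $|my|$ has $\xi\cdot C\leq R\sqrt{\xi^2}$. The Hodge index theorem then gives $C^2\leq R^2$.
\end{proof}

We need Hao's theorem \cite{Hao}: on a fixed smooth complex projective surface, the self-intersections of integral curves of bounded geometric genus are bounded below.

\begin{lemma}\label{lem:constants}
Suppose $\NE(Y)$ is spanned by the integral curves with $p_a\leq g_0$. Then there are positive constants $b,\kappa,c$ and $g_1\geq g_0$ such that:
\begin{enumerate}
\item every integral curve on $Y$ has $C^2\geq-b$;
\item if $\xi\cdot C\geq1$ for all integral curves with $p_a(C)\leq g_1$, then $\xi$ and $\kappa\xi-K_Y$ are nef, and $\xi^2\geq c$.
\end{enumerate}
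\end{lemma}

\begin{proof}
An integral curve with $C^2<0$ belongs to the spanning set, so (1) follows from Hao's theorem. Put
$$\kappa=2g_0+b+1,\qquad g_1=\max\{g_0,1+\tfrac12R^2\},\qquad c=(\kappa R)^{-2}.$$
By adjunction, the curves in the spanning set have $K_Y\cdot C\leq\kappa$. So $\xi$ and $\kappa\xi-K_Y$ are nonnegative on them, and are therefore nef.

Suppose $\xi^2<c$. Adding a small multiple of $A$, we may assume that $\xi$ is ample. The class $y$ of Lemma \ref{lem:minkowski} has $K_Y\cdot y\leq\kappa\,\xi\cdot y<1$, so $K_Y\cdot y\leq0$. We get an integral curve $C$ with $\xi\cdot C<1/\kappa$ and $C^2\leq R^2$. In the same way $K_Y\cdot C\leq0$, so $p_a(C)\leq g_1$. This contradicts $\xi\cdot C\geq1$.
\end{proof}

\subsection{The entire cone}
The argument works equally well for finite covers which preserve the Picard rank.

\begin{proposition}\label{prop:cover}
Let $\pi:X\to Y$ be a finite morphism of regular surfaces of the same Picard rank. Suppose $\NE(Y)$ is spanned by integral curves of bounded arithmetic genus. Then there is a $g$ such that for all $n\gg0$ the cone $\NE(X^{[n]})$ is spanned by $\gamma$ and the classes $C_{[n]}$, where $C$ is integral and $p_a(\pi(C))\leq g$.
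\end{proposition}

\begin{proof}
Let $k=\deg\pi$, and take the constants of Lemma \ref{lem:constants}. Choose an integer $g\geq\max\{g_1,\,1+k\kappa+2k^2/c\}$, and assume
$$n\geq\max\{2kg,\ 2kb,\ 4k/c\}.$$
For an integral curve $C\subset X$, write $C'=\pi(C)$ and $\pi_*C=k_CC'$, where $1\leq k_C\leq k$. The map $\pi^*$ is an isomorphism on $N^1$, with inverse $\frac1k\pi_*$. Thus $C\equiv\frac{k_C}{k}\pi^*C'$, and $C^2\geq-kb$.

Let $\cC$ be the set of integral curves $C$ with $p_a(C')\leq g$. It spans $\NE(X)=\pi^*\NE(Y)$. If $p_a(C')\leq g$, a line bundle of degree $2g$ on $C'$ is globally generated. So the curves in $\cC$ have gonality at most $2kg\leq n$.

Suppose $\omega=\pi^*\eta$ satisfies \eqref{pencil2} on $\cC$. Then
\begin{equation}\label{coverbound}
k_C\,\eta\cdot C'=\omega\cdot C\geq n-\tfrac12kb\geq\tfrac34n\qquad\text{for }C\in\cC.
\end{equation}
Hence Lemma \ref{lem:constants}(2) applies to $\xi=\frac{4k}{3n}\eta$. It shows that $\omega$ is nef and that
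$$\omega^2=k\eta^2\geq\frac{9n^2c}{16k}\geq\frac94n.$$

Let $D$ be a curve with $\omega\cdot D<\frac32n$, and let $C$ be a component of $D$. Then $\xi\cdot C'<2k$. This gives $K_Y\cdot C'\leq2k\kappa$, and the Hodge index theorem gives $C'^2\leq4k^2/c$. So $p_a(C')\leq g$ and $C\in\cC$. By \eqref{coverbound}, $D$ must be integral, and so it satisfies \eqref{pencil2}. Proposition \ref{prop:sufficient} shows that $D_\omega$ is nef, and Lemma \ref{lem:duality} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:anticanonical}
If $-K_Y$ is pseudoeffective, then $\NE(Y)$ is spanned by integral curves of bounded arithmetic genus.
\end{proposition}

\begin{proof}
An integral curve with $K_Y\cdot C>0$ is a component of the negative part of the Zariski decomposition of $-K_Y$. So there is a $k\geq0$ with $K_Y\cdot C\leq k$ for all integral curves. By adjunction, $C^2\geq-b$, where $b=k+2$. Put $g=1+\frac12(k+R^2)$. Every integral curve with $C^2\leq R^2$ has $p_a(C)\leq g$.

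Suppose the integral curves with $p_a\leq g$ do not span $\NE(Y)$. Then some class $N$ is nonnegative on all of them but is not nef. Choose $0<\varepsilon<1$ so that $\xi_0=\varepsilon A+(1-\varepsilon)N$ lies on the boundary of $\Nef(Y)$. Then
\begin{equation}\label{epsilon}
\xi_0\cdot C\geq\varepsilon\qquad\text{for every integral curve with }C^2\leq R^2.
\end{equation}
If $\xi_0^2>0$, then $\xi_0$ is positive on all curves by \eqref{epsilon} and the Hodge index theorem. It would then be ample by the Nakai criterion for real classes \cite[Theorem 2.3.18]{Lazarsfeld}. So $\xi_0^2=0$. Take $\xi=\xi_0+tA$ with $t>0$ so small that $R\sqrt{\xi^2}<\varepsilon/b$, and let $y$ be the class given by Lemma \ref{lem:minkowski}.

We claim that $y$ is nef. If not, there is an integral curve $C$ with $y\cdot C\leq-1$, and necessarily $-b\leq C^2<0$. For $\tau>0$, represent the big class $y+\tau A$ by an effective real divisor. Intersecting with $C$ shows that the coefficient of $C$ in this divisor is at least $(1-\tau A\cdot C)/b$. Letting $\tau\to0$ gives $\xi\cdot y\geq\xi\cdot C/b\geq\varepsilon/b$, a contradiction.

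Since $y$ is nef, $K_Y\cdot y\leq0$. Lemma \ref{lem:minkowski} now gives an integral curve with $C^2\leq R^2$ and $\xi\cdot C<\varepsilon$, contrary to \eqref{epsilon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Proposition \ref{prop:cover}, with $\pi$ the identity, shows that (1) implies (2). Clearly (2) implies (3). Assume (3), and let $L$ be nonnegative on the curves $C$ which occur there. Then $L^{[n]}$ is nef, so $L$ is nef. This proves (1) by duality. The last assertion is Proposition \ref{prop:anticanonical}.
\end{proof}

\begin{remark}\label{rem:gonality}
The same duality argument shows that if $\gamma$ and the classes $C_{[n]}$ span $\NE(X^{[n]})$, then curves of gonality at most $n$ span $\NE(X)$. We do not know whether the converse holds for $n\gg0$. Proposition \ref{prop:cover} proves it for the covers considered there, where the genus of $C$ itself is not assumed to be bounded.
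\end{remark}

\subsection{A surface where pencils do not suffice}
Shavel \cite{Shavel} constructed surfaces $X=\Gamma\backslash(\HH\times\HH)$ with $p_g=q=0$ and $c_2=4$. Here $\HH$ is the upper half plane, and $\Gamma\subset\mathrm{PSL}_2(\R)^2$ is an irreducible, cocompact, torsion-free lattice. These surfaces have Picard rank two. They are not Mori dream surfaces \cite{CCCK}.

The cotangent bundle of $X$ splits as $M_1\oplus M_2$. The class $c_1(M_i)$ is represented by a positive multiple of the hyperbolic area form of the $i$th factor. So these two classes are nef of square zero, and they span $\Nef(X)$.

Put $x=c_1(M_1)$. We claim that $x\cdot C\geq1$ for every curve $C$. An integral curve with $x\cdot C=0$ would be the image of a leaf $\{z\}\times\HH$. The stabilizer of this leaf in $\Gamma$ would then act cocompactly on $\HH$. But an irreducible lattice injects into the first factor, so this stabilizer embeds in the circle group fixing $z$. It is thus abelian, and an abelian Fuchsian group is not cocompact. This proves the claim.

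\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $X$ and $x$ be as above. Let $A$ be an ample divisor, and put $u=x\cdot A$. Fix $n\geq2$, and consider
$$\omega=sx+\frac{1}{2u}A,\qquad s=\frac94n.$$
Then $\omega^2\geq s$, and $\omega\cdot C\geq s$ for every curve $C$. So $D_\omega$ is nef by Proposition \ref{prop:sufficient}.

Let $C\equiv ax+bA$ be a curve of gonality at most $n$. We have $bu=x\cdot C\geq1$, and Lemma \ref{lem:pencil} gives
$$sbu+\frac a2+\frac{bA^2}{2u}=\omega\cdot C\geq\frac12C^2\geq abu.$$
If $a>0$, then $\frac a2\leq\frac12abu$, and it follows that $a\leq a_0:=2s+A^2/u^2$. So in all cases $a\leq a_0bu$.

Let $N\in N^1(X)$ be the class defined by $N\cdot(ax+bA)=a_0bu-a$. We have just shown that $N^{[n]}$ is nonnegative on every class $C_{[n]}$, and it vanishes on $\gamma$. But $N\cdot x=-1$, so neither $N$ nor $N^{[n]}$ is nef.
\end{proof}

\section{Surfaces in $\PP^3$}

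Let $X\subset\PP^3$ be a smooth surface of degree $d$ containing no line. Put $V=H^0(\OO_{\PP^3}(1))$ and
$$t_j=\frac{(j-1)(2d-j)}{2d},\qquad\text{so that}\qquad dt_j=d(j-1)-\binom j2,\quad d(t_{j+1}-t_j)=d-j.$$
The proof of Theorem \ref{thm:P3} does not use stability conditions. We split a family of subschemes into a collinear part and a residual part, and bound the two contributions separately.

\subsection{Collinear families}
Let $T$ be a smooth projective curve, and let $\cG$ be a coherent sheaf on $\PP^3\times T$ whose support is finite over $T$. Let $h(\cG)\geq0$ be the degree of $H$ on the one-dimensional cycle of $\cG$, and put
$$\Phi_t(\cG)=\deg p_{T*}\cG+t\,h(\cG).$$
This is additive in $\cG$ and nondecreasing in $t$. For an integer $k$ we have $\Phi_k(\cG)=\deg p_{T*}\cG(k)$. If $\cZ$ is the family of a morphism $T\to X^{[n]}$, then $(tH^{[n]}-\delta)\cdot T=\Phi_t(\OO_\cZ)$ by \eqref{degrees}.

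A family of lines over $T$ is given by an exact sequence of vector bundles
\begin{equation}\label{lines}
0\to S\to V\otimes\OO_T\to Q\to0
\end{equation}
with $Q$ of rank two. Let $P=\PP(Q)\subset\PP^3\times T$ be its total space, and put $\sigma=\deg Q\geq0$. On $P$ we have $H^2=\sigma$.

\begin{lemma}\label{lem:collinear}
Let $\cY\subset P\cap(X\times T)$ be a subscheme which is flat of degree $j\geq1$ over $T$. If $t\leq j-1$, then $\Phi_t(\OO_\cY)\geq d(t-t_j)\sigma$. Equality holds if $h(\OO_\cY)=d\sigma$.
\end{lemma}

\begin{proof}
The restriction map $\Sym^{j-1}Q\to p_{T*}\OO_\cY(j-1)$ is an isomorphism on every fiber. So $\Phi_{j-1}(\OO_\cY)=\binom j2\sigma$, and
$$\Phi_t(\OO_\cY)=\binom j2\sigma-(j-1-t)\,h(\OO_\cY).$$
Since $X$ contains no line, $P\cap(X\times T)$ is a divisor of class $dH$ on $P$. It contains $\cY$, and $H$ is nef, so $h(\OO_\cY)\leq d\sigma$.
\end{proof}

\subsection{The nef divisor}
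We use the following fact \cite[Lemma 34]{BGI}. If a subscheme of projective space of length at most $2k+1$ fails to impose independent conditions on forms of degree $k$, then it meets some line in length at least $k+2$.

\begin{proof}[Proof of Theorem \ref{thm:P3}]
Put $t=t_n$ and $k=\lfloor t\rfloor$. We first check that $n\leq2k+1$ when $n\geq3$. We have
$$t=\frac{n-1}{2}+\frac{(n-1)(d-n)}{2d},$$
which settles the case of odd $n$. If $n\geq4$ is even, then $(n-2)(d-n)\geq n$, because $d-n\geq2$. This says that $(n-1)(d-n)\geq d$, so $k\geq n/2$. When $n=2$ we have $k=0$.

Let $\cZ$ be the family of a morphism $T\to X^{[n]}$. We must show that $\Phi_t(\OO_\cZ)\geq0$, and we are free to replace $T$ by a finite cover. Suppose the generic fiber $Z$ imposes independent conditions on forms of degree $k$. Then $p_{T*}\OO_\cZ(k)$ is generically globally generated, so $\Phi_t(\OO_\cZ)\geq\Phi_k(\OO_\cZ)\geq0$.

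Otherwise, after passing to a finite cover, there is a line over $\C(T)$ meeting $Z$ in length $j\geq k+2$. This follows from the fact quoted above if $n\geq3$, and it is clear if $n=2$. In both cases $n-j\leq k$. Extend the line to a family \eqref{lines}, and let $\cY\subset\cZ$ be the closure of its intersection with $Z$. Consider the exact sequence
$$0\to\cK\to\OO_\cZ\to\OO_\cY\to0.$$
Since $t<j-1$, Lemma \ref{lem:collinear} gives
\begin{equation}\label{gain}
\Phi_t(\OO_\cY)\geq d(t_n-t_j)\sigma=\sum_{i=j}^{n-1}(d-i)\sigma\geq(n-j)\sigma.
\end{equation}
If $j=n$, then $\cK=0$ and we are done.

Suppose $j<n$. We claim that the multiplication map
$$S\otimes\Sym^{k-1}V\to p_{T*}\cK(k)$$
is generically surjective. Work in an affine chart containing $Z$. The generic fiber of $\cK$ is a module of length $n-j$, generated by the image of $S$. Let $U_i$ be the span of the products of this image with polynomials of degree at most $i$. Then $U_0\neq0$. If $U_i=U_{i+1}$, then $U_i$ is a submodule, and hence is the whole module. So the $U_i$ increase strictly until they fill the module. As $n-j\leq k$, the claim follows.

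The bundle $S\otimes\det Q\cong S^\vee$ is globally generated. So $p_{T*}\cK(k)\otimes\det Q$ is a generically globally generated bundle of rank $n-j$, and
$$\Phi_t(\cK)\geq\Phi_k(\cK)\geq-(n-j)\sigma.$$
Adding this to \eqref{gain} proves that $t_nH^{[n]}-\delta$ is nef.

For the orthogonal curve we follow Raha \cite{Raha}. Suppose the section of $X$ by a plane $\Lambda$ has multiplicity at least $d-n$ at a point $p$. Let $T=\PP^1$ be the pencil of lines in $\Lambda$ through $p$. Then $\sigma=1$, and $P$ is the blowup of $\Lambda$ at $p$, with exceptional curve $E$. Subtracting $(d-n)E$ from the total transform of $X\cap\Lambda$ leaves an effective divisor $\cZ$. It is flat of degree $n$ over $T$, and $h(\OO_\cZ)=d$. Lemma \ref{lem:collinear} gives $\Phi_{t_n}(\OO_\cZ)=0$, so the divisor is not ample.

For $n=d-2$, every tangent plane section has a point of the required multiplicity, and $t_{d-2}=(d^2-d-6)/2d$. If $\Pic X=\Z H$, then $X$ contains no line and $N^1(X^{[n]})$ has dimension two. The other edge of the nef cone is $H^{[n]}$.
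\end{proof}

\begin{remark}
For $r\geq3$ and $d\geq\binom{r+1}{2}-1$, Raha \cite{Raha} shows that some surface of degree $d$ with $\Pic X=\Z H$ has a plane section with a point of multiplicity $r$. Theorem \ref{thm:P3} determines $\Nef(X^{[d-r]})$ for all these surfaces.
\end{remark}

\end{document}
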